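# A short proof of the one-dimensional rate for single-index regression along an estimated index

Claude

*Autonomous unpublished manuscript*

## Abstract

The main theorem of Lanteri, Maggioni and Vigogna states that piecewise polynomial regression along any $\sqrt n$-accurate estimate of the index attains the one-dimensional minimax rate up to logarithms, both with high probability and in expectation. We give a short, self-contained proof whose only probabilistic tools are the scalar Chernoff bound and the union bound. The key observation is that the clipped square of a piecewise polynomial has small total variation, whatever its coefficients. The proof also removes the theorem's sphericity, density and local variance assumptions, and extends the smoothness range from $[1/2,2]$ to $[1/2,\infty)$.

## 1. The theorem

Let $n\ge3$, and let $X,X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$ with law $\rho$. We observe $(X_i,Y_i)$, where
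$$Y_i=F(X_i)+\zeta_i,\qquad F(x)=f(\langle v,x\rangle),\qquad \|v\|=1 .$$
Write $\|\cdot\|_\rho$ for the norm of $L^2(\rho)$, and $P_u=uu^{\mathsf T}$ for a unit vector $u$. We use the following hypotheses from [1].

**(X)** For every unit vector $w$ and every $z>0$, we have $\mathbb P(|\langle w,X\rangle|>z)\le 2e^{-z^2/(2R^2)}$.

**(Z)** The $\zeta_i$ are independent of each other and of the $X_i$, and $\mathbb E e^{\lambda\zeta_i}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$.

**(V)** The random unit vector $\hat v$ is independent of the sample, as in [1, §3.2]. For some $A,B\ge1$ and all $\varepsilon>0$,
$$\mathbb P(\|P_{\hat v}-P_v\|>\varepsilon)\le Ae^{-n\varepsilon^2/B}.$$

**(H)** The link $f$ belongs to $C^s(\mathbb R)$. That is, with $m=\lceil s\rceil-1$,
$$L:=\sum_{k=0}^m\|f^{(k)}\|_\infty+\sup_{a\ne b}\frac{|f^{(m)}(a)-f^{(m)}(b)|}{|a-b|^{s-m}}<\infty .$$

Put $M=\|f\|_\infty\le L$ and $\alpha=\min(s,1)$. Then $|f(a)-f(b)|\le L|a-b|^\alpha$ for all $a,b$.

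**The estimator.** Split $I=[-r,r]$ into $N$ intervals of equal length, called cells. Let $\mathcal S$ be the space of functions that vanish outside $I$ and are polynomials of degree at most $m$ on each cell. Its dimension is $D=(m+1)N$. Choose, with any measurable tie-breaking rule,
$$\hat g\in\operatorname*{argmin}_{\eta\in\mathcal S}\ \sum_{i=1}^n\big(Y_i-\eta(\langle\hat v,X_i\rangle)\big)^2 .$$
Let $\hat F(x)$ be $\hat g(\langle\hat v,x\rangle)$ clipped to $[-M,M]$. The minimization decouples over the cells, so for $N=2^j$ this is the estimator $\hat F_{j|\hat v}$ of [1].

Set
$$h=\Big(\frac{\log n}{n}\Big)^{1/(2s+1)},\qquad \varepsilon_n=(\log n)^{s/2}\,h^s .$$

**Theorem 1.** *Assume (X), (Z), (V) and (H), with $s\ge1/2$. Suppose that, for some $\kappa\ge1$,*
$$\kappa^{-1}\sqrt B\,h\le \frac1N\le\kappa\sqrt B\,h,\qquad R\sqrt{2\log n}\le r\le\kappa R\sqrt{2d\log n}.$$
*Then:*

*(a) For every $\nu>0$, $\ \mathbb P\big(\|\hat F-F\|_\rho>c_\nu\varepsilon_n\big)\le6An^{-\nu}$.*

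*(b) $\mathbb E\|\hat F-F\|_\rho^2\le(c_1^2+24AM^2)\,\varepsilon_n^2$.*

*Here*
$$c_\nu=C(\nu+1)\Big[L(R\sqrt{dB})^s+L(R\sqrt B)^\alpha+\sigma+M\Big],$$
*and $C$ depends only on $s$ and $\kappa$. If $r=R\sqrt{2\log n}$, then $d$ can be replaced by $1$ in $c_\nu$.*

This contains the main theorem of [1], which is Theorem 2 there. The estimator, tuning and logarithmic factors are the same, and the constants are polynomially bounded in $d$, $A$ and $B$. Our statement makes three conventions of [1] explicit.

- The noise is centered, since $F(X)=\mathbb E[Y\mid X]$. For centered noise, (Z) is equivalent to the tail condition of [1], up to an absolute factor in $\sigma$.
- The constants depend on $\sigma$, which [1] suppresses in its notation. This is unavoidable: for fixed $n$ and Gaussian noise with $\sigma\to\infty$, the links $f\equiv1$ and $f\equiv-1$ become indistinguishable.
- The statement in [1] has $r\asymp R\sqrt{2d\log n}$, and its proof takes equality. Some lower bound on the implied constant is needed, since for $f\equiv1$ the mean squared error is at least $\mathbb P(|\langle\hat v,X\rangle|>r)$.

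## 2. Previous work and what is new

**The original proof.** Lanteri, Maggioni and Vigogna [1] prove (a) and (b) for $s\in[1/2,2]$ under further hypotheses. They require one of the following:

- **(P1)** The law $\rho$ is spherical.
- **(P2)** The law $\rho$ has bounded density and bounded support, and $\mathbb P(\langle v,X\rangle\in J)\gtrsim|J|$ for intervals $J$ in the support of $\langle v,X\rangle$.

For $s>1$ they also require **(R)**, namely $\operatorname{Var}[\langle v,X\rangle\mid\langle v,X\rangle\in J]\gtrsim|J|^2$ for such intervals.

Their proof compares the fit along $\hat v$ with the fit along $v$, coefficient by coefficient. It uses Wasserstein bounds between conditional laws, a seven-part concentration lemma, and decompositions of the local covariance and variance into eight and nine terms. It also imports bias and variance bounds from [7]. I know of no other proof of (a).

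**Bounds in expectation.** Klock, Lanteri and Vigogna [2] bound the expected error of piecewise polynomial regression along an estimated index space, for multi-index models of any smoothness. Liu and Liao [3] obtain a related bound from the oracle inequality for truncated least squares of Györfi, Kohler, Krzyżak and Walk [4, Theorem 11.3].

That inequality gives a quick route to bounds like (b), but it contains the main difficulty, which is the passage from the empirical norm to the population norm. Its proof uses symmetrization and Vapnik–Chervonenkis bounds on covering numbers. Mourtada, Vaškevičius and Zhivotovskiy [5] prove a sharper oracle inequality by a leave-one-out argument. Both oracle inequalities are bounds in expectation, and neither implies (a).

**This paper.** We follow the classical outline of [4, Chapter 11]: bound the error at the sample points by a projection argument, then pass to the population norm. The contribution is to carry out the second step by bounding a total variation. This has two consequences.

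1. Parts (a) and (b) follow from one elementary argument. It needs no second fit along $v$, transport estimates, control of Gram matrices, symmetrization or covering numbers.
2. The high-probability bound (a) holds without (P1), (P2) and (R), and for polynomials of every degree.

Lemma 2 below is a one-sided variant of Koksma's inequality [8]. The idea of giving up a constant factor to improve an error of order $n^{-1/2}$ to one of order $(\log n)/n$ is familiar from relative deviation bounds [9]. I claim no novelty for the lemma itself, and I prove it directly. No result from the references is used in the proofs.

## 3. The proof

### 3.1. From sample means to population means

For a real function $\phi$ on an interval, let $\operatorname{TV}(\phi)$ be the supremum of $\sum_k|\phi(z_{k+1})-\phi(z_k)|$ over finite increasing sequences $(z_k)$.

**Lemma 2.** *Let $T_1,\dots,T_n$ be i.i.d. with any law $\mu$ on $\mathbb R$, and let $t\ge1$. With probability at least $1-ne^{-t}$, simultaneously for all $\phi:\mathbb R\to[0,\infty)$ of bounded variation,*
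$$\int\phi\,d\mu\le\frac2n\sum_{i=1}^n\phi(T_i)+\frac{16t}{n}\operatorname{TV}(\phi).$$

*Proof.* We may write $T_i=Q(U_i)$, where $Q$ is the quantile function of $\mu$ and the $U_i$ are i.i.d. uniform on $(0,1)$. Put $\psi=\phi\circ Q$. Then $\int\phi\,d\mu=\int_0^1\psi$. Since $Q$ is nondecreasing, $\operatorname{TV}(\psi)\le\operatorname{TV}(\phi)$.

Split $(0,1)$ into $q=\lceil n/(16t)\rceil$ intervals of equal length, called blocks. Consider the event that every block contains at least $n/(2q)$ of the $U_i$. This event is certain if $q=1$. Otherwise $q\le n/(8t)$, and the count $Z\sim\operatorname{Bin}(n,1/q)$ of a given block satisfies
$$\mathbb P\Big(Z<\frac n{2q}\Big)\le e^{n/(2q)}\,\mathbb Ee^{-Z}\le e^{-(1/2-1/e)n/q}\le e^{-n/(8q)}\le e^{-t}.$$
As $q\le n$, the event has probability at least $1-ne^{-t}$.

On this event, every block $J$ satisfies
$$\int_J\psi\ \le\ \frac1q\inf_J\psi+\frac1q\Big(\sup_J\psi-\inf_J\psi\Big)\ \le\ \frac2n\sum_{i:\,U_i\in J}\psi(U_i)+\frac1q\Big(\sup_J\psi-\inf_J\psi\Big).$$
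Now sum over the blocks. The oscillations add up to at most $\operatorname{TV}(\psi)$, and $1/q\le16t/n$. ∎

### 3.2. A bound for arbitrary tuning parameters

**Proposition 3.** *Assume (X), (Z), (V) and (H), with any $s>0$, $r>0$ and $N\ge1$. For $t\ge1$, put*
$$\beta=L(r/N)^s,\qquad \gamma=L\big(2Rt\sqrt{B/n}\big)^\alpha .$$
*Then, with probability at least $1-(A+5n)e^{-t}$,*
$$\|\hat F-F\|_\rho\le3\beta+3\gamma+(2\sigma+12M)\sqrt{\frac{Dt}{n}}+\sqrt2\,Me^{-r^2/(4R^2)}.\tag{1}$$

*Proof.* By (V), we have $\|P_{\hat v}-P_v\|\le\sqrt{Bt/n}$ except with probability $Ae^{-t}$. Condition on such a value $\hat v=u$. By independence, the law of the sample is unchanged.

Replacing $(v,f)$ by $(-v,f(-\,\cdot))$ changes neither $F$ nor $L$. So we may assume that $c=\langle u,v\rangle\ge0$, and then
$$\|u-v\|^2=2(1-c)\le2(1-c^2)=2\|P_u-P_v\|^2\le2Bt/n .$$
Put $T_i=\langle u,X_i\rangle$. These variables are i.i.d., and we call their law $\mu$.

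**Step 1: approximation.** Let $g\in\mathcal S$ equal, on each cell, the degree-$m$ Taylor polynomial of $f$ at the midpoint of the cell. By Taylor's theorem and (H), $|f-g|\le\beta$ on $I$. With $\Delta(x)=L|\langle u-v,x\rangle|^\alpha$, it follows that
$$|F(x)-g(\langle u,x\rangle)|\le\beta+\Delta(x)\qquad\text{whenever }\langle u,x\rangle\in I.\tag{2}$$
Moreover,
$$\mathbb P(\Delta(X)>\gamma)\le2e^{-t},\qquad \|\Delta\|_\rho\le L(2R\|u-v\|)^\alpha\le\sqrt2\,\gamma.\tag{3}$$
The first bound is (X) with $z=R\sqrt{2t}$. For the second, integrating (X) gives $\mathbb E\langle w,X\rangle^2\le4R^2$ for unit $w$. We then apply Jensen's inequality and use $t\ge1$.

**Step 2: the error at the sample points.** Put $p=\hat g-g\in\mathcal S$. For a function $\eta$, write $\eta(\mathbf T)=(\eta(T_i))_{i\le n}$. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto $W=\{\eta(\mathbf T):\eta\in\mathcal S\}$.

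Least squares means that $\hat g(\mathbf T)=\Pi Y$, where $Y=(Y_i)_{i\le n}$. Since $g(\mathbf T)\in W$, we get
$$p(\mathbf T)=\Pi b+\Pi\zeta,\qquad b_i=\big(F(X_i)-g(T_i)\big)\mathbf 1\{T_i\in I\},\qquad \zeta=(\zeta_i)_{i\le n}.$$
The indicator can be inserted because every vector in $W$ vanishes at the coordinates with $T_i\notin I$. By (2), (3) and a union bound, $\max_i|b_i|\le\beta+\gamma$ except with probability $2ne^{-t}$.

Given the $X_i$, choose an orthonormal basis $(e_k)$ of $W$. It has at most $\min(D,n)$ elements. By (Z), conditionally on the $X_i$, we have $\mathbb Ee^{\lambda\langle e_k,\zeta\rangle}\le e^{\lambda^2\sigma^2/2}$. The Chernoff bound gives $|\langle e_k,\zeta\rangle|\le\sigma\sqrt{2t}$ except with probability $2e^{-t}$. Hence $\|\Pi\zeta\|\le\sigma\sqrt{2Dt}$ except with probability $2ne^{-t}$.

Outside these two exceptional events,
$$\Big(\frac1n\sum_{i=1}^np(T_i)^2\Big)^{1/2}\le\frac{\|b\|+\|\Pi\zeta\|}{\sqrt n}\le\beta+\gamma+\sigma\sqrt{\frac{2Dt}{n}}.\tag{4}$$

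**Step 3: the error in the population.** Let $\phi=\min(p^2,4M^2)$. On each cell, $p^2$ is a polynomial of degree at most $2m$, so it is constant or has at most $2m$ monotone pieces. The same therefore holds for $\phi$.

Each monotone piece contributes at most $4M^2$ to the variation of $\phi$. So does the jump at each of the $N+1$ cell endpoints. Thus, whatever the coefficients of $p$,
$$\operatorname{TV}(\phi)\le4M^2(2mN+N+1)\le8M^2D.$$
Lemma 2 holds for all $\phi$ simultaneously, so it applies to this data-dependent one. Combine it with (4) and $\phi\le p^2$. Outside a further event of probability $ne^{-t}$, this gives
$$\Big(\int\phi\,d\mu\Big)^{1/2}\le\sqrt2(\beta+\gamma)+\big(2\sigma+\sqrt{128}\,M\big)\sqrt{\frac{Dt}{n}}.\tag{5}$$

Finally, fix $x$ and write $z=\langle u,x\rangle$. If $z\in I$, then $|F(x)|\le M$ and (2) give
$$|\hat F(x)-F(x)|\le\min\big(|\hat g(z)-F(x)|,\,2M\big)\le\sqrt{\phi(z)}+\beta+\Delta(x).$$
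If $z\notin I$, then $\hat F(x)=0$ and the error is at most $M$. Therefore
$$\|\hat F-F\|_\rho\le\Big(\int\phi\,d\mu\Big)^{1/2}+\beta+\|\Delta\|_\rho+M\sqrt{\mu(\mathbb R\setminus I)}.$$
Inserting (5), (3) and $\mu(\mathbb R\setminus I)\le2e^{-r^2/(2R^2)}$ yields (1). The exceptional probabilities sum to at most $(A+5n)e^{-t}$. ∎

### 3.3. Proof of Theorem 1

Take $t=(\nu+1)\log n$ in Proposition 3. The failure probability is at most $(A+5n)n^{-\nu-1}\le6An^{-\nu}$.

Since $s\ge1/2$, we have $s/(2s+1)\le\alpha/2\le s/2$. As $1\le\log n\le n$, it follows that
$$\Big(\frac{\log n}{\sqrt n}\Big)^\alpha=(\log n)^{\alpha/2}\Big(\frac{\log n}{n}\Big)^{\alpha/2}\le\varepsilon_n,\qquad n^{-1/2}\le h^s\le\varepsilon_n .$$
We also have $N\le\kappa/h$ and $(\log n)/n=h^{2s+1}$. The four terms of (1) are therefore controlled by
$$\begin{aligned}
\beta&\le L\big(\kappa^2R\sqrt{2dB}\big)^s\,\varepsilon_n, &\qquad \gamma&\le L\big(2(\nu+1)R\sqrt B\big)^\alpha\,\varepsilon_n,\\
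\sqrt{Dt/n}&\le\sqrt{\kappa(m+1)(\nu+1)}\;\varepsilon_n, & e^{-r^2/(4R^2)}&\le n^{-1/2}\le\varepsilon_n .
\end{aligned}$$
This proves (a). The dimension $d$ entered only through the upper bound on $r$, which proves the last assertion of the theorem.

For (b), note that $\|\hat F-F\|_\rho\le2M$ always. Part (a) with $\nu=1$ then gives
$$\mathbb E\|\hat F-F\|_\rho^2\le c_1^2\varepsilon_n^2+4M^2\cdot\frac{6A}{n}\le(c_1^2+24AM^2)\,\varepsilon_n^2.\qquad∎$$

## 4. Two remarks on the hypotheses

**Why (R) is unnecessary.** The authors of [1] impose (R) because Binev, Cohen, Dahmen and DeVore [6] showed that piecewise polynomial least squares can fail to be optimal in probability for general designs. This does not conflict with Theorem 1. In [6], approximation is measured in $L^2(\rho)$. A Hölder link gives the pointwise bound (2), which controls the residuals $b_i$ at every sample point.

**The condition $s\ge1/2$ is necessary.** This was suggested in [1], and a short example confirms it. Let $s<1/2$, $X\sim N(0,I_2)$ and $\delta=n^{-1/2}$. Take
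$$\hat v=(1,0),\qquad v=(\sqrt{1-\delta^2},\delta),\qquad f(z)=\delta^s\sin(z/\delta).$$
For every $n$, hypothesis (V) holds with $A=e$ and $B=1$, and (H) holds with $L\le3$.

Given $\langle\hat v,X\rangle$, the variable $F(X)$ has the law of $\delta^s\sin(a+G)$, where $a$ is fixed and $G\sim N(0,1)$. Since $\cos G$ and $\sin G$ are uncorrelated,
$$\operatorname{Var}\sin(a+G)=\sin^2\!a\,\frac{(1-e^{-1})^2}{2}+\cos^2\!a\,\frac{1-e^{-2}}{2}\ge\frac19 .$$
So every function of $\langle\hat v,x\rangle$ is at $L^2(\rho)$-distance at least $n^{-s/2}/3$ from $F$. For $s<1/2$, this is not $O(\varepsilon_n)$. Theorem 1 thus covers the whole range of smoothness in which (V) yields the one-dimensional rate.
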